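\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Critical Dimensions of Brane Gases in the Early Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brane gas cosmology rests on a counting argument, according to which wrapped $p$-branes annihilate in at most $2p+1$ large spatial dimensions. We replace this argument by theorems on dilaton gravity coupled to random pair annihilation, with all nine radii and the dilaton dynamical, and with a rate proportional to the square of the mass over the volume. For fundamental strings the count is confirmed on a rectangular torus of any size and shape, in the presence of any gas of D-branes. If the four-dimensional couplings are initially small and not increasing, then with probability exponentially close to one at most three of the heavily wound circles ever unwind, and the number three is optimal. For a gas of $p$-branes in radiation we find that the critical dimension is $3p$ rather than $2p+1$. In particular, 2-branes can unwind in six large dimensions but not in seven. Above the critical dimension we determine the number of relic branes up to a constant factor.
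\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of dimensions which can grow large in a toroidal Universe filled with strings and branes. We describe the background by homogeneous dilaton gravity, let the nine radii evolve independently, and let the winding modes annihilate one pair at a time. We will prove that, at weak coupling, strings unwind in at most three directions even when D-branes are present. We will also prove that for $p$-branes the corresponding number is $3p$.

Our aim is to sharpen, and in part to correct, the main result of Alexander, Brandenberger and Easson \cite{ABE}. It builds on the proposal of Brandenberger and Vafa \cite{BV}. Winding strings oppose the expansion of the circles they wrap \cite{TV}, and two world-sheets generically meet only in three or fewer spatial dimensions. In \cite{ABE} it was argued that this mechanism survives the addition of branes. Since two $p$-branes generically meet in at most $2p+1$ dimensions, it was also argued that 2-branes allow five dimensions to expand, of which the strings then select three. The $2p+1$ rule has since been used in other explanations of the dimension of space \cite{DKS,KR}.

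Several groups have tested this picture. Simulations of classical strings support the count for $p=1$ \cite{MS}, and an early Monte Carlo study with a prescribed expansion is \cite{CR}. Easther, Greene, Jackson and Kabat coupled Boltzmann equations to the background, for membranes \cite{EGJK1} and for strings \cite{EGJK2}. They noted that their rates reproduce the critical values five and three, but their numerical solutions showed freeze-out with no preferred dimension (see also \cite{DFM}). Majumdar and Davis \cite{MD} computed D-brane abundances in a fixed radiation background, using a different rate.

The closest precursor of our result for strings is due to Greene, Kabat and Marnerides. They found numerically that dilute winding strings annihilate in three equal dimensions and freeze out in more, once a suppression at large impact parameter is included \cite{GKM1}. They later gave a qualitative argument that anisotropy does not help \cite{GKM2}. To our knowledge the bound of three has not been proved in a model with back-reaction. The difficulty is that the circles need not unwind together: the shape of the torus could evolve so as to favor each of them in turn.

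Theorem~\ref{thm1} below excludes this. It needs no symmetry between the radii, no thermal equilibrium and no impact parameter suppression, and it applies to tori of any size compared to the Hubble radius. Theorem~\ref{thm2} establishes the critical dimension $3p$, which can be anticipated as follows. A pair of branes of mass $m$ in a volume $V$ (in gravitational units) annihilates at a rate of order $m^2/V$. It comes to dominate the energy when the expansion rate has fallen to $(m/V)^{1/2}$. The ratio of these two rates is
\begin{equation}
(m^3/V)^{1/2}\ \propto\ R^{(3p-n)/2}
\end{equation}
if $n$ dimensions have radius $R$. The $2p+1$ rule results if one compares the annihilation rate with $1/R$ instead. The two criteria agree only for $p=1$.

In Section II we derive the properties of the equation of state which we need and specify the annihilation rate. Section III treats winding strings in a general brane gas, and Section IV the unwinding of $p$-branes. The last section discusses the limitations of the model.

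\section{Equation of State and Annihilation Rate}

We consider Type II string theory with $\alpha'=1$, dilaton $\phi(t)$, vanishing form fields, and metric $ds^2=-dt^2+\sum_{i=1}^9R_i(t)^2d\theta_i^2$, where $\theta_i$ has period $2\pi$. We write
\begin{equation}
\lambda_i=\ln R_i,\qquad V=4\pi^2e^{-2\phi}\prod_iR_i,\qquad h=\dot V/V,\qquad u_i=\dot\lambda_i/h .
\end{equation}
Up to a constant, $-\ln V$ is the shifted dilaton. The reduced Lagrangian is $V(\sum_i\dot\lambda_i^2-h^2)-E$, where $E$ is the total matter energy \cite{TV,EGJK2}. The constraint and the equations of motion are
\begin{equation}\label{eom}
Vh^2\,(1-|u|^2)=E,\qquad \frac{d}{dt}(V\dot\lambda_i)=\frac{P_i}{2},\qquad \frac{d}{dt}(Vh)=\frac{S}{2}.
\end{equation}
Here $P_i=-\partial E/\partial\lambda_i$ at fixed $V$, and $S=E+\partial E/\partial\ln V$ at fixed radii. The equations used in \cite{ABE} have $S=E$. D-branes have $S>E$ because their tension depends on the dilaton (see e.g.\ \cite{AK}), and we keep this effect.

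We take the usual branch $h_0=h(0)>0$. Since $S\ge0$, $Vh$ never decreases, so $s=\ln[V/V(0)]$ increases to infinity and can serve as a time variable.

Consider first a classical closed string in an arbitrary state of motion, with winding numbers $w_i$. In temporal conformal gauge $e^\pm=\dot X\pm X'$ are unit vectors. Integrating along the string against its energy element $dE$,
\begin{equation}
S=E,\qquad P_i=\int e_i^+e_i^-\,dE,\qquad 2w_iR_i=\int(e_i^+-e_i^-)\,dE .
\end{equation}
Thus $\sum_i|P_i|\le E$ and $|w_i|R_i\le E$. Since $1-xy\ge|x-y|$ for $x,y\in[-1,1]$, we also have $E-P_i\ge2|w_i|R_i$. Massless particles obey the same bounds with $w_i=0$.

Next consider a D-brane with Nambu--Goto action, local normal velocity $v$ and tangent projector $\Pi$. Its Lagrangian equals $-\int(1-v^2)\,dE$ and carries the factor $e^{-\phi}\propto(V/\prod_iR_i)^{1/2}$. Adding the variation of this factor to the ordinary stress gives
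\begin{equation}
S=\int\Big[v^2+\tfrac32(1-v^2)\Big]dE,\qquad
P_i=\int\Big[v_i^2+\big(\tfrac12-\Pi_{ii}\big)(1-v^2)\Big]dE .
\end{equation}
As $\Pi_{ii}\ge0$, any three of the $P_i$ sum to at most $S$, and $S+P_i\le2E$.

Let $N_i$ be the total positive winding number of fundamental strings on circle $i$. The net winding vanishes, so $\sum|w_i|=2N_i$. Summing over all constituents, we conclude that any gas of radiation, strings and D-branes obeys, for distinct $i,j,k$,
\begin{align}
2N_iR_i\le E\le S&\le\tfrac32E,\label{E1}\\
P_i+P_j+P_k&\le S,\label{E2}\\
S+P_i&\le2E-4N_iR_i .\label{E3}
\end{align}

Finally we specify the interactions. If there are $N$ winding modes of mass $m$ on a given cycle, and $N$ of the opposite orientation, we take the probability per unit time of the process $N\to N-1$ to be
\begin{equation}\label{rate}
c\,N^2m^2/V ,
\end{equation}
with $c$ a constant. For fundamental strings $m=R_i$, and (\ref{rate}) is the rate obtained in \cite{EGJK2} from Polchinski's amplitude \cite{Pol}, with $c\approx4\pi$ for slow strings. For branes it is an assumption. It has the form proposed for membranes in \cite{EGJK1}, and it scales as $R^{2p-n}$ when $n$ dimensions have radius $R$. Over one crossing time this gives $R^{2p+1-n}$, so the intersection count of \cite{ABE} is built into it.

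\section{Winding Strings in a Brane Gas}

In this section the matter may be anything which obeys (\ref{E1})--(\ref{E3}), and its composition may change in any way. The only restriction on the initial velocities is that
\begin{equation}\label{init}
u_i+u_j+u_k\le1\quad\text{at } t=0\quad\text{for all distinct } i,j,k .
\end{equation}
This says that none of the four-dimensional gravitational couplings $G_{ijk}=R_iR_jR_k/V$ is initially increasing. It is automatic for the isotropic initial state of \cite{ABE}, because $|u|\le1$.

Let $g$ be the initial string coupling, let $r$ be the fourth largest initial radius, and put
\begin{equation}
K=\frac{1}{\max G_{ijk}(0)}=\frac{4\pi^2}{g^2}\times(\text{product of the six smallest initial radii}).
\end{equation}
We write $\ln_+=\max(\ln,0)$.

\begin{theorem}\label{thm1}
Assume (\ref{eom}), (\ref{E1})--(\ref{E3}) and (\ref{init}). Let $M$ be a positive integer with
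\begin{equation}\label{Mcond}
2500\,c^2M\,\big[1+2\ln_+(8c\,r\,h_0)\big]^{1/2}\le K .
\end{equation}
Suppose that each $N_i$ decreases only in unit steps, and that whenever $N_i\le3M$ the rate of these steps is at most $cN_i^2R_i^2/V$. The creation of winding modes is unrestricted. Then, with probability at least $1-18e^{-M/6}$, at most three of the circles with $N_i(0)\ge3M$ ever reach $N_i\le M$.
\end{theorem}

Suppose for example that $g\le1$, $h_0\le1$ and all radii are at least 1. Then $K\ge4\pi^2r$, and for large $K$ one may take $M$ of order $K/\sqrt{\ln K}$. If four circles have radius at least $L\gg1$, and each carries at least $L$ pairs, the probability that all four unwind is therefore at most $18\exp(-{\rm const}\cdot L/\sqrt{\ln L})$.

The proof rests on four inequalities which hold along every history.

\begin{lemma}\label{lem1}
For distinct $i,j,k$ and all $t\ge0$:

(a) $G_{ijk}$ is nonincreasing;

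(b) $R_iR_jh^2V^{1/6}$ is nonincreasing;

(c) $R_i(t')h(t')\le2R_i(t)h(t)$ for $t'\ge t$;

(d) $\int_t^\infty (N_iR_i^2/V)\,dt'\le R_i(t)h(t)$.
\end{lemma}

\begin{proof}
By (\ref{eom}) and (\ref{E2}), $V(h-\dot\lambda_i-\dot\lambda_j-\dot\lambda_k)$ is nondecreasing. By (\ref{init}) it starts out nonnegative. This gives (a).

From (\ref{eom}) and (\ref{E1}),
\begin{equation}\label{hdot}
\frac{d\ln h}{ds}=-1+\frac{S}{2Vh^2}\le-\frac14-\frac34|u|^2 .
\end{equation}
Since $x-\frac32x^2\le\frac16$, we get $d\ln(R_iR_jh^2)/ds\le\frac16+\frac16-\frac12=-\frac16$. This is (b).

Now let $Q_i=R_i(h+\dot\lambda_i)$, so that $0\le Q_i\le2R_ih$. By (\ref{eom}) and (\ref{E3}),
\begin{equation}
\dot Q_i=-R_i\Big[\sum_{j\ne i}\dot\lambda_j^2+\frac{2E-S-P_i}{2V}\Big]\le-\frac{2N_iR_i^2}{V},
\end{equation}
and integration gives (d).

Finally, the function $\max(Q_i,R_ih)$ equals $Q_i$ where $\dot\lambda_i>0$. Where $\dot\lambda_i\le0$ it equals $R_ih$, which is then decreasing by (\ref{hdot}). So this function is nonincreasing. It lies between $R_ih$ and $2R_ih$, which gives (c).
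\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We first remove the randomness. Let $J$ be a counting process with integrated rate $\Lambda$. Then $2^Je^{-\Lambda}$ is a nonnegative supermartingale starting at 1. By the maximal inequality,
\begin{equation}\label{tail}
{\rm Prob}\,\big(J \text{ reaches } M \text{ while } \Lambda\le M/2\big)\le e^{M/2}2^{-M}\le e^{-M/6}.
\end{equation}

For a circle with $N_i(0)\ge3M$, let $\sigma_i$ and $\tau_i$ be the first times at which $N_i=2M$ and $N_i=M$. Put $a_i(t)=\int_0^tR_i^2V^{-1}dt'$. Reaching $2M$ takes at least $M$ downward steps from values $\le3M$, and such steps occur at a rate at most $9cM^2\dot a_i$. Going on to $M$ takes at least $M$ further steps from values $\le2M$, which occur at a rate at most $4cM^2\dot a_i$. We apply (\ref{tail}) to both stages on each circle. Outside an event of probability $18e^{-M/6}$, every circle with $\tau_i<\infty$ then satisfies
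\begin{equation}\label{need1}
a_i(\sigma_i)>\beta\equiv\frac1{18cM},\qquad a_i(\tau_i)-a_i(\sigma_i)>\frac1{8cM}.
\end{equation}
Since $N_i\ge M$ up to time $\tau_i$, the second inequality and Lemma~\ref{lem1}(d) give
\begin{equation}\label{need2}
R_i(t)h(t)\ge q\equiv\frac1{8c}\qquad\text{for all } t\le\sigma_i .
\end{equation}
It remains to show that (\ref{need1}) and (\ref{need2}) cannot hold for four circles.

Suppose that they do. Of the four, call circle 1 the first whose $a_i$ reaches $\beta/2$, and let this happen at time $t_1$. Of the other three, call circle 2 the first whose $a_i$ reaches $\beta$, and let this happen at time $t_2$. Call the remaining circles 3 and 4. Then $t_1<t_2\le\min(\sigma_3,\sigma_4)$ and $a_2(t_2)-a_2(t_1)\ge\beta/2$.

Put $\zeta=R_3R_4h^2$. By (\ref{need2}), $\zeta\ge q^2$ on $[0,t_2]$. Lemma~\ref{lem1}(b) improves this to $\zeta(t)\ge q^2[V(t_2)/V(t)]^{1/6}$, so that $\int_0^{t_2}(h/\zeta)\,dt\le6/q^2$. We use this in the identity
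\begin{equation}
\frac{R_2^2}{V}=G_{234}\cdot R_2h\cdot\frac h\zeta .
\end{equation}
Integrate over $[t_1,t_2]$, and bound the first two factors by means of Lemma~\ref{lem1}(a) and (c). For every $t\le t_1$ we obtain
\begin{equation}
\frac\beta2\le\frac{12}{q^2}\,G_{234}(t)\,R_2(t)h(t).
\end{equation}
Now multiply by $R_1^2/V$ and integrate over $[0,t_1]$. Since $G_{234}R_2R_1^2/V=G_{123}G_{124}$, which is nonincreasing,
\begin{equation}\label{key}
\frac{\beta^2}{4}\le\frac{12}{q^2}\,G_{123}(0)\,G_{124}(0)\,s(t_1).
\end{equation}

To estimate the right side, let $\rho$ be the smallest of the four radii at $t=0$, and let $x=R_3(0)R_4(0)/\rho^2\ge1$. We have $\rho\le r$, and $\rho h_0\ge q$ by (\ref{need2}). At $t=0$ the definition of $K$ gives $R_1R_2R_3R_4/V\le\rho/K$, and hence $G_{123}G_{124}\le1/(K^2x)$. From $\zeta(t_1)\ge q^2$ and Lemma~\ref{lem1}(b),
\begin{equation}
s(t_1)\le6\ln\frac{\zeta(0)}{q^2}=6\big[\ln x+2\ln(\rho h_0/q)\big]\le6x\big[1+2\ln(8c\,r\,h_0)\big].
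\end{equation}
Inserting these bounds in (\ref{key}), with $1/(\beta q)=144c^2M$, we find
\begin{equation}
K^2\le288\,(144\,c^2M)^2\,\big[1+2\ln(8c\,r\,h_0)\big].
\end{equation}
As $288\cdot144^2<2500^2$, this contradicts (\ref{Mcond}).
\end{proof}

The surviving strings confine their circles once the D-branes have disappeared. Indeed, (\ref{eom}) gives $d(Vh^2)/dt=h(S-Vh^2)\le h(S-E)$. If $S=E$ after some time $t_*$, then
\begin{equation}
2N_iR_i\le E\le Vh^2\le V(t_*)h(t_*)^2\qquad(t\ge t_*).
\end{equation}
Suppose then that all nine circles start with $N_i\ge3M$ and that the D-branes eventually annihilate, in whatever order. With probability at least $1-18e^{-M/6}$, six or more of the radii stay bounded for all time. We will show at the end of the next section that the number three in Theorem~\ref{thm1} cannot be lowered.

\section{Unwinding of $p$-Branes}

We now ask in how many large dimensions a gas of $p$-branes can unwind. As in the counting argument of \cite{ABE}, we take one kind of brane at a time. This may be the fundamental string ($p=1$) or a D$p$-brane with $p\ge1$. We consider $2p+1\le n\le9$, since for smaller $n$ generic branes intersect at all times.

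Initially the first $n$ radii equal $L$ and the others equal 1. The initial velocities are those of a radiation dominated Universe, $u=\bar u$, where $\bar u_i=1/n$ for $i\le n$ and $\bar u_i=0$ otherwise. The radiation has energy $E_r$, with $S_r=E_r$ and pressures $\bar u_iE_r$. For each $p$-element subset $I$ of $\{1,\dots,n\}$ there are $N_I$ brane--antibrane pairs wrapped on the corresponding torus. A brane has mass
\begin{equation}
m_I=R_i\quad(\text{string},\ I=\{i\}),\qquad m_I=e^{-\phi}\prod_{i\in I}R_i\quad(\text{D-brane}).
\end{equation}
In both cases $\ln m_I=w_0s+w^I\cdot\lambda+{\rm const}$. For a string, $w_0=0$ and $w^I$ is the $i$th unit vector. For a D-brane, $w_0=\frac12$, and $w^I_i$ is $\frac12$ for $i\in I$ and $-\frac12$ otherwise. Species $I$ has energy $E_I=2N_Im_I$, and contributes $(1+w_0)E_I$ to $S$ and $-w^I_iE_I$ to $P_i$.

Pairs annihilate into radiation at the rate (\ref{rate}), and none are created. The initial numbers $N_I(0)\ge1$ are arbitrary, provided that the constraint leaves $E_r(0)\ge0$. Isotropy is not imposed after $t=0$, and the small radii and the dilaton are free to move.

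We take $L\to\infty$ at fixed $g$, $h_0$ and $c$. Below, $C$ denotes constants independent of $L$, and $\asymp$ denotes equality up to such constants. We say that the $n$ dimensions \emph{decompactify} if all branes annihilate and the first $n$ radii tend to infinity, while the other radii and $e^\phi$ stay within a factor 2 of their initial values.

\begin{theorem}\label{thm2}
In this model the following statements hold as $L\to\infty$.

(i) If $n<3p$, the $n$ dimensions decompactify with probability tending to 1.

(ii) If $n=3p$, they decompactify with probability bounded away from 0. For $p\le2$ this probability is also bounded away from 1.

(iii) If $n>3p$, the probability that even one species annihilates completely is $O(L^{-(n-3p)/2})$. Suppose further that each species initially carries at least a fixed fraction of the energy. Then for every $\epsilon>0$ there is a $C$ such that, for large $L$ and with probability at least $1-\epsilon$, all the final numbers obey $N_*/C\le N_I(\infty)\le CN_*$, where
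\begin{equation}\label{relic}
N_*=\begin{cases}
L^{(n+1)(n-3p)/(n+1-2p)}, & n<4p+1,\\
L^{n-2p}/\ln L, & n=4p+1,\\
L^{n-2p}, & n>4p+1 .
\end{cases}
\end{equation}
\end{theorem}

For example, strings in four dimensions leave of order $L^{5/3}$ pairs. For D2-branes the marginal case is $n=6$, and in seven, eight and nine dimensions the relic numbers are of order $L^2$, $L^{18/5}$ and $L^5/\ln L$. D3-branes in eight dimensions, where the counting argument forbids annihilation, annihilate completely with probability tending to 1.

To prove the theorem we introduce
\begin{equation}
y_I=\frac{c\,m_I^2}{Vh},\qquad A_I(s)=\int_0^sy_I\,ds',\qquad \omega_I=\frac{2m_I}{Vh^2},\qquad \Omega=\sum_IN_I\omega_I .
\end{equation}
Thus $A_I$ is the integrated rate for a single pair and $\Omega$ is the density parameter of the branes. The constraint gives $\Omega\le1$. We need two deterministic lemmas. The first controls the background while the branes are subdominant.

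\begin{lemma}\label{lem2}
Let $n\ge2$, and let bars denote the solution with the same initial geometry and velocities and with radiation only. There is a numerical constant $\eta_0>0$ with the following property. As long as $\eta(s)\equiv\int_0^s\Omega\,ds'\le\eta_0$, each of $R_i$, $e^\phi$, $y_I$ and $\omega_I$ is within a factor 2 of its barred value at the same $s$.
\end{lemma}

\begin{proof}
From (\ref{eom}), $du/ds=(P-uS)/(2Vh^2)$. Let $\Delta=u-\bar u$, and let the subscript $b$ denote the total brane contribution. Then
\begin{equation}
P-uS=-E\Delta+\big[P_b-\bar uE_b-u(S_b-E_b)\big].
\end{equation}
The bracket has norm at most $3E_b$, since $|P_b|\le\frac32E_b$ and $0\le S_b-E_b\le\frac12E_b$. Therefore
\begin{equation}
\frac{d|\Delta|}{ds}\le-\frac12(1-|u|^2)|\Delta|+\frac32\Omega .
\end{equation}
For $\eta\le1/15$ this gives $|\Delta|\le1/10$. Since $|\bar u|^2\le\frac12$, we then have $1-|u|^2\ge\frac13$. Integrating the same inequality now yields $|\lambda-\bar\lambda|\le\int|\Delta|\,ds\le9\eta$.

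By the equality in (\ref{hdot}), $d\ln h/ds$ differs from $-\frac12(1+|u|^2)$ by at most $\Omega/4$. Hence $|\ln(h/\bar h)|\le10\eta$. The quantities in the lemma are products of bounded powers of the $R_i$, $h$ and $V$, so the claim holds for small enough $\eta_0$.
\end{proof}

The second lemma limits annihilation at all later times, including those at which the branes dominate and the expansion has become anisotropic.

\begin{lemma}\label{lem3}
Let $p\le2$ and $n\ge3p$, and put $\mu_I=y_I^2/\omega_I=c^2m_I^3/(2V)$. If $N_I\ge M\ge1$ for $s_1\le s<s_2$, then
\begin{equation}\label{freeze}
A_I(s_2)-A_I(s_1)\le C\sqrt{\mu_I(s_1)/M}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\mu_I$ is nonincreasing. Let
\begin{equation}
Y=-\frac V3\frac{d\ln\mu_I}{dt}=V\big[(\tfrac13-w_0)h-w^I\cdot\dot\lambda\big].
\end{equation}
Since $w_0+w^I\cdot\bar u=p/n\le\frac13$, we have $Y(0)\ge0$. By (\ref{eom}),
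\begin{equation}
2\dot Y=\Big(\frac13-\frac pn\Big)E_r+\sum_J\Big[(\tfrac13-w_0)(1+w_0)+w^I\cdot w^J\Big]E_J .
\end{equation}
For strings the square bracket is $\frac13+\delta_{IJ}$. For D-branes it is $2-p+|I\cap J|$. Both are nonnegative, so $Y\ge0$ for all time.

Next we show that $Vh^3$ decays exponentially in $s$. Let $X=V(0)h_0+\frac12\int_0^tE\,dt'$. For strings $X=Vh$, and $d\ln X/ds=E/(2Vh^2)\le\frac12$. For D-branes define $b\in[0,1]$ by $bX=\frac12\int_0^tE_b\,dt'$. The nine brane pressures sum to $\frac12(9-2p)E_b\ge\frac52E_b$. Integrating (\ref{eom}) therefore gives
\begin{equation}
Vh=X\Big(1+\frac b2\Big),\qquad V|\dot\lambda|\ge\frac V3\sum_i\dot\lambda_i\ge X\Big(\frac13+\frac b2\Big).
\end{equation}
The constraint then implies $VE\le\frac23(\frac43+b)X^2$, so that
\begin{equation}
\frac{d\ln X}{ds}=\frac{VE}{2VhX}\le\frac23\cdot\frac{4/3+b}{2+b}\le\frac{14}{27}.
\end{equation}
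In both cases $z=X^3/V^2$ obeys $d\ln z/ds\le-4/9$, and $z\asymp cVh^3/4=y_I/\omega_I^2$.

The definitions now give $y_I\asymp\mu_I^{2/3}z^{-1/3}$ and $y_I\asymp z\,\omega_I^2$. While $N_I\ge M$ we have $\omega_I\le1/M$. Using $z$ as the integration variable,
\begin{equation}
A_I(s_2)-A_I(s_1)\le C\int_0^\infty\min\Big(\frac{\mu_I(s_1)^{2/3}}{z^{1/3}},\ \frac z{M^2}\Big)\frac{dz}z=\frac72\,C\sqrt{\frac{\mu_I(s_1)}M}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We use the standard construction of a jump process by a change of time. Let $\xi_{I,j}$, $j\ge1$, be independent exponential variables of mean 1. Species $I$ stays in the state $N_I=j$ until $A_I$ has advanced by $\xi_{I,j}/j^2$. This reproduces the rate (\ref{rate}).

Put $T_{I,k}=\sum_{j\ge k}\xi_{I,j}/j^2$. If $N_I=k\ge1$, then $A_I<T_{I,k}$, whatever the initial number was. The strong law of large numbers and summation by parts give $kT_{I,k}\to1$ almost surely, as for Kingman's coalescent \cite{King}. Hence the event
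\begin{equation}
{\cal E}_B=\{T_{I,k}\le B/k\ \text{ for all } I,k\}
\end{equation}
has a probability which is independent of $L$ and tends to 1 as $B\to\infty$. On ${\cal E}_B$ we have, at all times,
\begin{equation}\label{NA}
N_I\le B/A_I .
\end{equation}

In the radiation solution the dilaton is constant, $\bar R_i=Le^{s/n}$ for $i\le n$, and $\bar h=h_0e^{-(n+1)s/2n}$. For every species, therefore,
\begin{equation}\label{bars}
\bar y=y_0e^{\gamma s},\qquad\bar\omega=\omega_0e^{\kappa s},\qquad\gamma=\frac{4p+1-n}{2n},\qquad\kappa=\frac{p+1}n,
\end{equation}
with $y_0\asymp L^{2p-n}$ and $\omega_0/y_0\asymp L^{-p}$. Note that $\kappa-\gamma=(n+1-2p)/2n>0$.

Let $F=\bar\omega/\bar A$. For $s\le1$ we have $F\le CL^{-p}/s$. For $s\ge1$,
\begin{equation}\label{F}
F\asymp L^{-p}e^{(\kappa-\gamma)s}\quad(\gamma>0),\qquad F\asymp L^{-p}e^{\kappa s}/s\quad(\gamma=0),\qquad F\asymp L^{-p}e^{\kappa s}\quad(\gamma<0).
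\end{equation}
For fixed $\delta>0$ and large $L$, let $s_\delta$ be the first $s\ge1$ with $F=\delta$. In all three cases $\int_1^{s_\delta}F\,ds\le C\delta$, with $C$ independent of $\delta$.

We claim that on ${\cal E}_B$ Lemma~\ref{lem2} applies up to $s_\delta$, if $\delta=\delta(B)$ is small and $L$ is large. As long as $\eta\le\eta_0$, that lemma and (\ref{NA}) give $\Omega\le\min(1,CBF)$. For $s\le s_\delta$ this implies
\begin{equation}\label{boot}
\eta(s)\le CB\delta+O(L^{-p}\ln L).
\end{equation}
Choose $\delta$ with $CB\delta\le\eta_0/2$. For large $L$ the right side is less than $\eta_0$. By continuity $\eta$ cannot reach $\eta_0$ on $[0,s_\delta]$, which proves the claim.

In particular $A_I(s_\delta)$ is within a factor 2 of $\bar A(s_\delta)$. For $\gamma>0$, (\ref{bars}) and (\ref{F}) give $\bar A(s_\delta)\asymp L^{2p-n+p\gamma/(\kappa-\gamma)}$. The exponent factorizes:
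\begin{equation}
2p-n+\frac{p(4p+1-n)}{n+1-2p}=-\frac{(n+1)(n-3p)}{n+1-2p}.
\end{equation}
For $\gamma=0$ we have $\bar A(s_\delta)=y_0s_\delta$ with $s_\delta\asymp\ln L$, and for $\gamma<0$ we have $\bar A(s_\delta)\asymp y_0$. Using (\ref{relic}) to define $N_*$ for all $n$, we have shown that
\begin{equation}\label{Astar}
A_I(s_\delta)\asymp1/N_*\qquad\text{on }{\cal E}_B .
\end{equation}

(i) For $n<3p$ we have $N_*\to0$. By (\ref{NA}), all branes have annihilated by the time $s_\delta$ if $L$ is large. From then on $\Omega=0$, so Lemma~\ref{lem2} holds for all $s$ and the $n$ dimensions decompactify. Letting $B\to\infty$ proves (i).

(ii) For $n=3p$ we have $N_*=1$. Take $B=3$. On ${\cal E}_3$, (\ref{Astar}) gives $A_I(s_\delta)\ge a$ for some $a>0$ independent of $L$. If also $T_{I,1}<a$ for all $I$, the branes have all annihilated by $s_\delta$, and decompactification follows as in (i).

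To see that this has positive probability, choose $k_0>3/a$ so large that the event ``$T_{I,k}\le2/k$ for all $I$ and all $k\ge k_0$'' has positive probability. The event ``$T_{I,1}-T_{I,k_0}\le1/k_0$ for all $I$'' is independent of it and also has positive probability. Together they imply ${\cal E}_3$ and $T_{I,1}\le3/k_0<a$. Neither depends on $L$.

For the upper bound let $p\le2$ and $n\ge3p$. The last pair of species $I$ annihilates only after $A_I$ has advanced by $\xi_{I,1}$. By Lemma~\ref{lem3} with $M=1$ and $s_1=0$, this requires $\xi_{I,1}\le C\sqrt{\mu_I(0)}$. As $\mu_I(0)\asymp L^{3p-n}$, its probability is at most
\begin{equation}\label{upper}
1-\exp\big(-CL^{(3p-n)/2}\big).
\end{equation}
This completes (ii).

(iii) Here $p\le2$ because $3p<n\le9$, so the first statement follows from (\ref{upper}). Choose $B$ with ${\rm Prob}({\cal E}_B)\ge1-\epsilon/2$. On ${\cal E}_B$, (\ref{NA}) and (\ref{Astar}) give $N_I(\infty)\le CN_*$.

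For the lower bound, note that $\bar y\le C\bar A$ for $s\ge1$, and that $\bar\omega=\delta\bar A$ at $s_\delta$. Lemma~\ref{lem2} therefore gives $\mu_I(s_\delta)\le C/N_*$. Let $M=\lfloor\theta N_*\rfloor$, with $0<\theta<1$ fixed. The assumption on the energy means that $N_I(0)\asymp L^{n-p}$, which exceeds $2M$ for large $L$. Suppose that $N_I$ falls to $M$. By (\ref{Astar}) and Lemma~\ref{lem3}, at that moment
\begin{equation}
A_I\le\frac C{N_*}+\frac C{\sqrt{N_*M}}\le\frac{2C\sqrt\theta}M\le\frac1{8M},
\end{equation}
where the last step fixes $\theta$. On the other hand, the descent from $2M$ to $M$ requires $A_I\ge(2M)^{-2}\sum_{j=M+1}^{2M}\xi_{I,j}$. So this sum is at most $M/2$. By (\ref{tail}), applied to a Poisson process, that has probability at most $e^{-M/6}$, which tends to zero. This proves (iii).
\end{proof}

We can now see that Theorem~\ref{thm1} is optimal in two senses. First, by Theorem~\ref{thm2}(ii) with $p=1$, three circles of radius $L$ unwind with a probability which stays bounded away from zero as $L\to\infty$ at fixed coupling. For four circles it tends to zero, whatever the composition of the gas.

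Second, ``three'' cannot be replaced by ``two'' in Theorem~\ref{thm1}, however large $K$ is. Take radiation with $n=2$, radii $R_1=R_2=L$ and $R_3=L^{5/2}$, the other radii equal to 1, and strings on the first three circles. Then (\ref{init}) holds, $r=1$, and $K=4\pi^2/g^2$ is arbitrary. The proof of Lemma~\ref{lem2} does not depend on the initial radii or on which cycles are wrapped, so we may repeat the argument above on ${\cal E}_B$.

For circle 3 and $s\le1$ we have $\bar A\asymp L^{1/2}s$ and $F\le CL^{-5/2}/s$. Its strings are therefore gone by $s=1$, and they add only $O(L^{-5/2}\ln L)$ to (\ref{boot}). For circles 1 and 2 we have $\gamma=3/4$, $\kappa=1$, $y_0\asymp L^{-5/2}$ and $\omega_0/y_0\asymp L^{-1}$. Hence $e^{s_\delta}\asymp L^4$ and $\bar A(s_\delta)\asymp L^{1/2}\to\infty$. All three circles thus unwind with probability tending to 1. This example concerns the hypotheses of the theorem only, since for so elongated a torus (\ref{rate}) overestimates the physical rate.

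\section{Discussion and Conclusions}

We have examined the two claims of \cite{ABE} about the dimension of space in a model which includes the back-reaction of the winding modes. The first claim, that strings release at most three dimensions even in a gas containing higher branes, becomes a theorem for gases of strings and D-branes. It has an explicit error probability and holds for arbitrary radii. It is consistent with the solutions of \cite{EGJK2} in which all nine circles unwind, since those begin with few strings.

The second claim, that $p$-branes release $2p+1$ dimensions, does not survive the inclusion of the dynamics, although the rate we used incorporates the same intersection count. What matters is whether the last pairs annihilate before they dominate the energy, and this gives $3p$. If the stages of \cite{ABE} are followed with this value, the 2-branes select six dimensions and the strings three of those, which suggests a hierarchy $3+3+3$ in place of $3+2+4$. We have not proved that a mixed gas passes through these stages. Theorem~\ref{thm1} covers mixtures, but Theorem~\ref{thm2} treats one kind of brane at a time.

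Our results have further limitations. The background is homogeneous, the sources are smeared over it, and the equations are those of lowest order in $\alpha'$. NS5-branes can violate (\ref{E1})--(\ref{E3}), so Theorem~\ref{thm1} should be applied after they have annihilated. Its hypothesis on the rate assumes that the last winding strings have lengths comparable to their circles, which need not hold in the Hagedorn phase. For D-branes the rate (\ref{rate}) is a model, and a coefficient $c$ which falls as the branes slow down could change the critical dimension. A microscopic calculation of this rate would therefore be valuable.

Finally, we have determined how many dimensions can become large. Why the Universe should reach this maximum, and whether it begins with a singularity, are separate questions which we have not addressed.

\end{document}
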